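\documentclass[10pt,a4paper,oneside]{article}

\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\dist{\mathrm{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newenvironment{defin}
      {\vspace{2.5mm}\par\noindent\textbf{Definition.}}
      {\par\vspace{2.5mm}}
\newenvironment{proof}
      {\par\noindent\textbf{Proof.}}
      {~\hfill$\Box$\par\medskip}
\renewenvironment{abstract}
      {\begin{quotation}\noindent\small\textsc{Abstract}.\hspace{0.5mm}}
      {\end{quotation}}
\newcommand{\sect}[2]{\begin{center}\section{\normalsize\scshape #1}\label{#2}\end{center}}
\newcommand{\subsect}[1]{\begin{center}\subsection{\normalsize\scshape #1}\end{center}}

\title{\large\bfseries A SHORT PROOF OF THE BOUND ON PACHNER MOVES\\
FOR SEIFERT FIBRED MANIFOLDS}
\author{Claude}
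\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mijatovi\'c gave an explicit bound on the number of Pachner moves between two
triangulations of a Seifert fibred manifold that has boundary or an essential
vertical torus. We give a shorter proof. It finds all the vertical annuli it
needs at once, as a homology basis of least weight, and it never searches for a
singular fibre or a section.
\end{abstract}

\sect{INTRODUCTION}{sec:intro}

Divide the five tetrahedra in the boundary of a 4-simplex into two non-empty
groups. The groups form two balls with the same boundary, and a
\textit{Pachner move} on a triangulated 3-manifold exchanges a copy of one ball
for the other. If the manifold has boundary, we may also glue a tetrahedron onto
it along one, two or three faces, or undo such a gluing. Triangulations are
taken up to isotopy. They need not be simplicial complexes, so the balls may
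have identifications on their boundaries.

Any two triangulations of a compact 3-manifold are connected by these
moves~\cite{pachner}, and a computable bound on their number gives a recognition
algorithm for the manifold. Mijatovi\'c found such a bound for the
3-sphere~\cite{sphere} and then for Seifert fibred spaces~\cite{sfs}. The
following is a special case of his theorem, which is stated in full in
section~\ref{sec:main}.

\begin{thm}
\label{thm:intro}
Let $P$ and $Q$ be triangulations, with $p$ and $q$ tetrahedra, of a Seifert
fibred manifold $M$ with non-empty boundary. If they agree on $\partial M$, then
at most $e^6(10p)+e^6(10q)$ Pachner moves change $P$ into a triangulation which
is carried to $Q$ by a homeomorphism fixing $\partial M$.
\end{thm}

Here $e^k$ is the $k$-th iterate of $e(x)=2^x$. Our towers are in fact lower,
of height four in the bounded case and five in the closed case.

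The proof in~\cite{sfs} is the only one we know of. It isolates the singular
fibres by means of a maximal family of normal tori. It then builds a canonical
triangulation of the remaining circle bundle from a fundamental section and a
family of vertical annuli. The tori and annuli are found one at a time, which
requires normal surface theory in the polyhedra left by earlier cuts. Boundary
patterns and one-sided surfaces are needed as well. Jackson~\cite{jackson} has
since developed the theory of successive cuts in full, and used it to cut a
bounded Seifert fibred space with $t$ tetrahedra into solid tori by annuli of
weight $2^{O(t^2)}$. Lackenby~\cite{lackenby} bounds the surfaces of a hierarchy
exponentially, with constants that depend on the manifold.

We replace these constructions by three observations.
\begin{enumerate}
\item Suitable systems of vertical annuli are the bases of a vector space over
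$\ZZ_2$, with or without singular fibres, so they have an exchange property.
This prevents a lightest basis from having a closed two-sided normal summand,
and bounds all its annuli at once by $2^{O(t)}$.
\item Up to homeomorphism, the bases form a finite connected graph. So any
prescribed basis is a bounded number of exchanges away from the lightest one.
\item Once two triangulations contain the same annuli, what remains is a set of
twists subject to linear equations, and these have a small solution.
\end{enumerate}
No lemma of~\cite{sfs} is used. Besides textbook facts we quote two results on
which~\cite{sfs} also relies, theorems~\ref{thm:vertex} and~\ref{thm:sphere}.
The first observation combines the shortest systems of loops of Erickson and
Whittlesey~\cite{ew} with the disc swaps of Haken and of Jaco and
Oertel~\cite{jo}. It refines weight by a length, an idea due to Jaco and
Rubinstein~\cite{jrmin}. Other borrowed ideas are credited where they occur.

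\sect{NORMAL SURFACES AND THE TOPOLOGY OF THE BASE}{sec:normal}

All 3-manifolds are compact, orientable and piecewise linear. For the basics of
normal surfaces see~\cite{matveev}. The \textit{weight} $w$ of a surface, or of
a curve on a triangulated surface, is its number of intersections with the
edges. An \textit{essential} surface is incompressible and
$\partial$-incompressible. In an irreducible, $\partial$-irreducible manifold,
an essential union of annuli can be isotoped into normal form without adding
points on any edge \cite[section 3.3]{matveev}.

\begin{thm}[\cite{jt}, \cite{hlp}]
\label{thm:vertex}
Let $X$ be irreducible, with a simplicial triangulation of $t$ tetrahedra. Call
a normal surface small if its coordinates are at most $2^{7t}$.
\begin{itemize}
\item[(a)] If $X$ is closed and has an incompressible torus, it has a small one.
\item[(b)] If $X$ is $\partial$-irreducible and an essential annulus meets a
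given component of $\partial X$, then so does a small essential annulus.
\item[(c)] If $X$ is a solid torus, it has a small meridian disc.
\end{itemize}
\end{thm}

Indeed, by \cite[corollary 6.8]{jt} a multiple of a least weight essential torus
or annulus is a sum of vertex surfaces which are essential tori or annuli. By
\cite[corollary 6.4]{jt} a solid torus has a vertex meridian disc. Vertex
surfaces are small by \cite[lemma 6.1]{hlp}.

All our other linear algebra comes from one pigeonhole argument, which follows
Pottier~\cite{pottier}.

\begin{lem}
\label{lem:linear}
Let $L$ be an integer matrix with $r$ rows, each of $\ell^1$-norm at most $c$.
Let $y\geq0$ be an integer vector with $|y|_1>(|Ly|_\infty+1)(2c+2)^r$. Then
there is an integer vector $z\neq0,y$ with $0\leq z\leq y$ and $Lz=0$.
\end{lem}

\begin{proof}
Join $0$ to $y$ by a monotone path of unit steps $y_1,y_2,\dots$ that stays
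within $\ell^\infty$-distance 1 of the segment $[0,y]$. Each $Ly_j$ is within
$c$ of $[0,Ly]$, so within $c+\frac12$ of one of $|Ly|_\infty+1$ evenly spaced
points. Hence $Ly_i=Ly_j$ for some $1\leq i<j$. Take $z=y_j-y_i$.
\end{proof}

In an irreducible Seifert fibred space, a two-sided essential surface is
isotopic to a \textit{vertical} surface (a union of regular fibres) or to a
\textit{horizontal} one (transverse to the fibres)
\cite[proposition 1.11]{hatcher}. Horizontal annuli occur only in $T^2\times I$
and in the twisted $I$-bundle over the Klein bottle.

Now let $\pi\colon X\to B$ be a Seifert fibration with non-empty boundary, and
let $B^\circ$ be $B$ with its cone points removed.

\begin{defin}
A \textit{basis} is a system $\alpha$ of disjoint properly embedded arcs in
$B^\circ$ whose classes form a basis of $H_1(B^\circ,\partial B;\ZZ_2)$. We write
$n$ for the number of arcs, and $A_\alpha=\pi^{-1}(\alpha)$.
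\end{defin}

\begin{lem}
\label{lem:basis}
\begin{itemize}
\item[(a)] Bases exist. A basis $\alpha$ cuts $B$ into discs with at most one
cone point each, and $A_\alpha$ is essential and cuts $X$ into solid tori.
\item[(b)] $\pi_1(X)$ cannot be generated by fewer than $n$ elements.
\item[(c)] Let $\gamma$ be an arc in $B^\circ$ from an interior point of an arc
$\alpha_j$ of $\alpha$ to $\partial B$, otherwise disjoint from $\alpha$. Then
one of the two halves of $\alpha_j$ can be replaced by $\gamma$ to give a basis.
\end{itemize}
\end{lem}

\begin{proof}
(a) By the exact sequence of a triple, disjoint arcs span
$H_1(B^\circ,\partial B;\ZZ_2)$ exactly when the same group vanishes for every
piece they cut off. This says that each piece is a disc with at most one cone
point. Such systems exist, and each contains a basis. No arc of a basis is
boundary parallel in $B^\circ$, so the annuli are essential.

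(b) The orbifold group of $B$ is a quotient of $\pi_1(X)$ and a free product of
at least $n$ non-trivial cyclic groups. Apply Grushko's theorem.

(c) The classes of the two possible new arcs add up to $[\alpha_j]$.
\end{proof}

So the basis is empty only for the solid torus, and otherwise it meets every
component of $\partial B$.

\sect{THE MAIN THEOREM}{sec:main}

We consider the same manifolds as~\cite{sfs}: the Seifert fibred spaces which
have boundary or contain an essential vertical torus. The base may be
non-orientable, and there need not be any singular fibres. Three of the closed
ones also contain a horizontal torus. They are the flat manifolds $T^3$,
$\mathcal G_2$ and $\mathcal G_6$. Here $\mathcal G_2$ is the torus bundle with
monodromy $-I$, which fibres over the Klein bottle and over $S^2(2,2,2,2)$, and
$\mathcal G_6$ fibres over $\RR P^2(2,2)$. We call these three, the solid torus
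and $T^2\times I$ \textit{exceptional}.

\begin{thm}[Mijatovi\'c]
\label{thm:main}
Let $M$ be a Seifert fibred manifold with non-empty boundary or with an essential
vertical torus, and let $Y$ be a possibly empty union of components of
$\partial M$. Let $P$ and $Q$ be triangulations of $M$, with $p$ and $q$
tetrahedra, whose restrictions to $Y$ are isotopic. Then at most
$e^6(10p)+e^6(10q)$ Pachner moves change $P$ into a triangulation isomorphic to
$Q$. The isomorphism is realised by a homeomorphism which preserves each
component of $\partial M$, is isotopic to the identity on $Y$, and takes fibres
to fibres.
\end{thm}

The last clause needs a proviso in four cases: the solid torus and $T^2\times I$
when $Y$ is empty, $T^3$, and $\mathcal G_2$ fibred over the Klein bottle. There
one must allow a change of fibration, as is done in \cite[section 7]{sfs},
because the clause is false for a fibration fixed in advance. Indeed, in these
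cases the fibration has infinitely many non-isotopic images under homeomorphisms
$\phi$. Sequences of bounded length produce only finitely many isomorphisms onto
$P$, up to isotopy, so the clause fails for some $Q=\phi(P)$. In all other cases
we prove it for the given fibration.

Write $\dist$ for the least number of moves between two isotopy classes of
triangulations. Call a homeomorphism \textit{admissible} if it is isotopic to one
with the three properties in the theorem. We must bound $\dist(P,gQ)$ for some
admissible $g$. Admissible homeomorphisms form a group, so we may apply them to
$P$ or $Q$ at any stage. Theorem~\ref{thm:intro} is the case $Y=\partial M$,
followed by an isotopy.

Section~\ref{sec:moves} reduces the counting of moves to the construction of
common subdivisions. Section~\ref{sec:fibre} finds a short regular fibre, and
section~\ref{sec:annuli} carries out the three observations of the introduction.
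The exceptional manifolds, treated in section~\ref{sec:exceptional}, differ only
in how the fibre is found.

\sect{PACHNER MOVES AND SUBDIVISIONS}{sec:moves}

Call a ball \textit{shellable} if it can be built from one tetrahedron by gluing
on others in turn, each along a disc made of one, two or three of its faces. To
\textit{cone} a ball is to change it, by interior moves, into the cone on its
boundary. If a tetrahedron is glued onto a cone in the way just described, one
move restores the cone. So a shellable ball with $k$ tetrahedra can be coned by
$k$ moves (see~\cite{lickorish}), and two shellable balls with the same boundary
can be exchanged by passing through the cone. The same holds for discs, and every
simplicial disc is shellable. By Alexander's trick, such changes are well defined
up to isotopy.

\begin{thm}[{\cite[theorem 1.2]{sphere}}]
\label{thm:sphere}
A triangulation of $S^3$ with $t$ tetrahedra can be changed into the double of a
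tetrahedron by fewer than $6\cdot10^6\,t^2\,2^{5\cdot10^4t^2}$ Pachner moves.
\end{thm}

We need the version for balls. It is quoted in~\cite{sfs} as a reformulation of
theorem~\ref{thm:sphere}, and we include the deduction.

\begin{lem}
\label{lem:ball}
A simplicial ball $C$ with $t$ tetrahedra can be coned by at most
$2^{2\cdot10^6t^2}$ moves.
\end{lem}

\begin{proof}
Add a cone $v*\partial C$ to make a sphere with at most $5t$ tetrahedra, and take
the sequence of $k$ moves given by theorem~\ref{thm:sphere}. We first arrange
that one tetrahedron is never touched. Say that a simplex \textit{survives} a
sequence if it is never interior to the ball being replaced.

Suppose that $\rho$ survives and $\dim\rho\leq2$. Insert a vertex $x$ at the
centre of a tetrahedron $\sigma$ with face $\rho$. We carry $x$ through the
sequence, always at the centre of such a tetrahedron. Moves not involving
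$\sigma$ are unchanged. If a move replaces $Z\supset\sigma$ by $Z'$, then $\rho$
lies in a face $\tau$ of $\sigma$ on $\partial Z$. Put $x$ at the centre of the
tetrahedron of $Z'$ on $\tau$. Both subdivided balls contain $x*\tau$. Its
complements in them are shellable, with the same boundary and nine tetrahedra
between them, so we exchange them. The new sequence is at most nine times as
long, and $x*\rho$ survives it.

Do this four times, starting with the empty simplex and a tetrahedron of
$v*\partial C$. We get a sequence of at most $9^4k$ moves which leaves a
tetrahedron $x_1x_2x_3x_4$ untouched. Let $C^+$ be its complement at the start.
At the end the complement is shellable, being one tetrahedron with three more
glued on for each $x_i$. So $C^+$ can be coned by $9^4k+13$ moves.

Now $C^+$ is built from $C$ by gluing on at most $4t+12$ tetrahedra along discs,
through simplicial balls: follow a shelling of $\partial C$ minus a triangle, and
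then add three for each $x_i$. It therefore suffices to show that if such a ball
$C'\cup\sigma$ can be coned by $j$ moves, then $C'$ can be coned by $j+2|C'|+3$,
where $|C'|$ counts tetrahedra. The disc $C'\cap\sigma$ is the star in
$\partial C'$ of a simplex. The star $W$ of that simplex in $C'$ is shellable.
Glue a mirror copy $\bar\sigma$ onto the remaining faces of $\sigma$. Then
$W\cup\sigma\cup\bar\sigma$ is shellable and has the same boundary as $W$.
Exchange the two, cone $C'\cup\sigma$, and absorb $\bar\sigma$ with one more
move.
\end{proof}

A \textit{cell decomposition} $K$ of $M$ is a finite set of polyhedra with some
faces identified in pairs; a triangulation is an example. Let $K^*$ be the
triangulation obtained by coning each face, and then each polyhedron, from an
interior point. A \textit{subdivision} of $K$ is a triangulation in which every
cell of $K$ is a union of simplices. It need not be linear. The next argument
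follows the pattern of \cite{sphere} and~\cite{kp}.

\begin{lem}
\label{lem:cells}
Let $T$ have at most $N$ tetrahedra, and be either a simplicial subdivision of
$K$ or equal to $K$. Then $\dist(T,K^*)\leq2^{10^7N^2}$.
\end{lem}

\begin{proof}
First cone each polyhedron, using lemma~\ref{lem:ball}. The tetrahedra over a
face of $K$ now form its suspension, or the cone on it if the face lies in
$\partial M$. Change each such ball so that the face becomes the cone on its
boundary. The tetrahedra along an edge of $K$ now form the join of that edge with
a circle or an arc. Change each such ball so that the edge is no longer
subdivided. The result is $K^*$.

In the last two steps the old and new balls are shellable. For an interior face
or edge they have the same boundary, and we exchange them. Otherwise their
boundaries differ on a disc in $\partial M$, whose two triangulations are related
by two-dimensional moves through the cone. Make these moves by gluing tetrahedra
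onto the old ball, which stays shellable, and then exchange. These two steps cost
at most $100N$ moves for each of at most $10N$ cells.
\end{proof}

Our subdivisions all come from the following construction.

\begin{lem}
\label{lem:subdivide}
Let $T$ be simplicial with $t$ tetrahedra. In each face draw a graph whose union
with the boundary of the face is connected, using $m\geq1$ edges in all. In each
tetrahedron take disjoint properly embedded discs bounded by cycles of these
graphs. Then $T$ has a simplicial subdivision, with at most $10^4mt$ tetrahedra,
which contains the graphs and the discs.
\end{lem}

\begin{proof}
The faces are cut into discs and the tetrahedra into balls. The 2-cells have at
most $4m+4t(2m+3)\leq24mt$ sides in all. Coning all cells in order of dimension
gives at most $96mt$ tetrahedra, and a further barycentric subdivision is
simplicial.
\end{proof}

\sect{DETECTING A REGULAR FIBRE}{sec:fibre}

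We bound the fibre slope by an essential annulus where we can, and by homology
where we cannot.

\begin{lem}
\label{lem:slope}
Let $\Theta$ be a torus in a simplicial complex $W$ with $r$ triangles, and let
$\omega\colon\pi_1(W)\to\{\pm1\}$ be trivial on $\Theta$. Suppose that the image
of $H^1(W;\ZZ_\omega)\to H^1(\Theta;\ZZ)$ is non-zero and vanishes on a slope
$s$. Then $s$ is represented by a normal curve of weight at most $8^r$.
\end{lem}

\begin{proof}
Take a cocycle whose restriction to $\Theta$ is not a coboundary, and choose
signs on the edges to make it non-negative. It satisfies $r$ equations with
$c=3$. By lemma~\ref{lem:linear} it is a sum of cocycles of $\ell^1$-norm at most
$8^r$, and one of these is non-trivial on $\Theta$. The normal curve in $\Theta$
dual to it has an essential component, whose slope must be $s$.
\end{proof}

\begin{lem}
\label{lem:fibre}
Let $X$ be Seifert fibred, not a solid torus or $T^2\times I$, with a simplicial
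triangulation of $t$ tetrahedra. On each component of $\partial X$ the fibre is
isotopic to a normal curve of weight at most $2^{30t}$.
\end{lem}

\begin{proof}
An essential annulus meets the component, by lemma~\ref{lem:basis}. So a small
one does, by theorem~\ref{thm:vertex}(b). Its boundary has the fibre slope unless
$X$ is the twisted $I$-bundle over the Klein bottle. In that case
$\pi_1(X)=\langle a,b\mid bab^{-1}=a^{-1}\rangle$, the boundary subgroup is
$\langle a,b^2\rangle$, and the fibre is $a$ or $b^2$. Lemma~\ref{lem:slope}
bounds $a$ if we take $\omega$ trivial, and $b^2$ if we take $\omega(a)=1$ and
$\omega(b)=-1$.
\end{proof}

We now fix notation for the rest of the paper. If $M$ has boundary, let $X=M$.
Otherwise let $X$ be the exterior of a fixed fibred neighbourhood $V_0$ of a
regular fibre. Let $t=\max(p,q)$ and $N_0=576t$, which bounds the size of the
second barycentric subdivisions of $P$ and $Q$. These subdivisions are
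simplicial. Put
$$N_1=\begin{cases}N_0&\text{if }\partial M\neq\emptyset,\\
2^{8N_0}&\text{if }\partial M=\emptyset,\end{cases}
\qquad N_2=2^{N_1^2},\qquad N_3=2^{N_2^2},\qquad N_4=2^{N_3^2}.$$

\begin{defin}
A triangulation of $M$ is \textit{prepared} if, after an isotopy, it has a
simplicial subdivision with at most $N_2$ tetrahedra in which $X$ is a subcomplex
and the fibre slope has weight at most $2^{30N_2}$ on each component of
$\partial X$. We also require that a basis for $X$ has $n\leq7N_1$ arcs.
\end{defin}

\begin{prop}
\label{prop:prepared}
If $M$ is not exceptional, then $P$ and $Q$ are prepared.
\end{prop}

\begin{proof}
Pass to the second barycentric subdivision. If $M$ has boundary, use
lemmas~\ref{lem:fibre} and~\ref{lem:basis}(b). If $M$ is closed,
theorem~\ref{thm:vertex}(a) gives a small incompressible torus $\Theta$, which we
may take to be vertical. By lemma~\ref{lem:subdivide} it is a subcomplex of a
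subdivision with at most $N_1$ tetrahedra.

We claim that $\Theta$ contains a fibre $\lambda$ of weight at most $2^{30N_1}$.
Lemma~\ref{lem:fibre} gives this unless $M$ cut along $\Theta$ is $T^2\times I$.
In that case $M$ is a torus bundle whose monodromy preserves the fibre slope, so
it is $\varepsilon U$ with $\varepsilon=\pm1$ and $U$ unipotent. As $M$ is not
exceptional, $U\neq I$. Let $\omega$ take the value $\varepsilon$ on the base
circle. The image of $H^1(M;\ZZ_\omega)$ in $H^1(\Theta;\ZZ)$ consists of the
$U$-invariant classes, which are those vanishing on the fibre. So
lemma~\ref{lem:slope} proves the claim.

Make $\lambda$ a subcomplex by lemma~\ref{lem:subdivide}, and subdivide
barycentrically twice. There are now at most $N_2$ tetrahedra, and the simplicial
neighbourhood of $\lambda$ is isotopic to $V_0$. Apply lemma~\ref{lem:fibre} to
$X$. Finally, $X$ is obtained from $M$ cut along $\Theta$ by regluing along one
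annulus, so $\pi_1(X)$ has a generating set of size at most $6N_1+1$. Hence
$n\leq7N_1$.
\end{proof}

\sect{VERTICAL ANNULI}{sec:annuli}

In the first two subsections, $X\to B$ is any Seifert fibred space with boundary
other than a solid torus, with a simplicial triangulation of $N$ tetrahedra.

\subsect{THE LIGHTEST BASIS}

\begin{prop}
\label{prop:light}
Suppose that the fibre slope has weight at most $l$ on each component of
$\partial X$. Then for some basis $\alpha$, the surface $A_\alpha$ is isotopic to
a normal surface of weight at most $nl\,2^{50N}$.
\end{prop}

\begin{proof}
Let $\mathcal A$ be the set of surfaces which are isotopic to $A_\alpha$ for some
basis $\alpha$, and whose boundary curves each have least weight in their isotopy
class. Choose $A\in\mathcal A$ of least weight. We may take it to be normal, with
coordinate vector $x$.

Let $L$ have three rows for each face: the matching equations if the face is
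interior, and the numbers of normal arcs of each type if it lies in $\partial X$.
There are at most $12N$ rows, each of norm at most 4, and
$|Lx|_\infty\leq2nl$. Suppose that $w(A)>nl\,2^{50N}$. Then
lemma~\ref{lem:linear} applies to $\lfloor x/2\rfloor$ and gives $z\neq0$ with
$0\leq2z\leq x$ and $Lz=0$. So $A=F+G$, where the normal surface $G$ with
coordinates $2z$ is non-empty, closed and two-sided. We show that this is
impossible.

\smallskip\noindent\textit{Length.}
Let $uv$ be an interior edge, and let $o$ be the barycentre of a face containing
it. A \textit{string} of $uv$ is a broken line $umv$, where $m$ lies on the
segment from the midpoint of $uv$ to $o$. Choose a string for each interior edge
at random, with the face and the point $m$ uniformly distributed. The only string
of a boundary edge is the edge itself. The \textit{length} $\ell(S)$ of a surface
is its expected number of intersections with the chosen strings. Any choice of
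strings can be isotoped onto the edges, keeping $\partial X$ fixed. Therefore
\begin{equation}
\label{eq:length}
\ell(S)\geq w(A)\quad\text{for every }S\in\mathcal A.
\end{equation}

Put $F$ and $G$ in general position, with straight normal arcs that end in the
middle thirds of the edges. Within its face, such an arc crosses once each string
of the two edges on which it ends, and meets no other strings. As usual, we may
assume that no curve of $F\cap G$ lies inside a tetrahedron. These curves are
closed and two-sided in both surfaces. Regular alteration along them produces
$A$, and leaves for each curve an annulus $Z$ with $Z\cap A=\partial Z$ joining
the two new sheets. We do this so that the arcs of $A$ remain transverse to the
strings, and each $Z$ meets the faces in short segments of strings of interior
edges. Call these segments \textit{rungs}. Then $\ell(A)=w(A)$ and $\ell(Z)=0$.

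\smallskip\noindent\textit{Colours.}
Call the boundary curves of the annuli $Z$ \textit{seams}. They cut $A$ into
\textit{patches}, which we colour blue or red according as they come from $F$ or
$G$. Then:
\begin{itemize}
\item[(i)] the colour changes across each seam;
\item[(ii)] the two patches that leave an annulus $Z$ on the same side have
different colours;
\item[(iii)] all patches meeting $\partial A$ are blue, and some patch is red.
\end{itemize}
Now forget $F$ and $G$, and keep a minimal subfamily of the annuli $Z$ for which
such a colouring exists. It is non-empty by (iii), since every component of $A$
has boundary.

A seam $c$ either bounds a disc in $A$ or cuts its component of $A$ into two
annuli. Let $H(c)$ be the disc, or the annulus of smaller length, and put
$h(c)=\ell(H(c))$. We slide the rungs slightly across the strings so that no ties
occur. Since $c$ has a rung, every collar of $c$ in $A$ has positive length.
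Hence
\begin{equation}
\label{eq:nested}
h(c_1)<h(c)\quad\text{for every other seam }c_1\subset H(c).
\end{equation}

\noindent\textbf{Claim.} If $\partial Z=c\cup c'$, then $h(c)=h(c')$, and $H(c)$
and $H(c')$ leave $Z$ on the same side.

\smallskip
As $A$ is incompressible, $H(c)$ and $H(c')$ are both discs or both annuli.
Suppose that $h(c)<h(c')$, so that $c'\not\subset H(c)$. Push $Z\cup H(c)$ off
$A$, keeping $c'$ fixed. This gives a surface $E$ with $E\cap A=c'$ and
$\ell(E)<h(c')$.

If $E$ is a disc, then $E\cup H(c')$ bounds a ball. The rest of $A$ is connected
to $\partial X$ and so misses this ball. Replacing $H(c')$ by $E$ is thus an
isotopy, and it contradicts~(\ref{eq:length}).

If $E$ is an annulus, it lies in one of the solid tori cut out by $A$, and its
boundary curves have the fibre slope. So it is boundary parallel there, and is
vertical after an isotopy preserving $A$. By lemma~\ref{lem:basis}(c), replacing
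one of the two annuli on either side of $c'$ by $E$ gives another basis. The new
boundary curve is normally parallel to an old one, so the new surface is in
$\mathcal A$. The annulus removed has length at least $h(c')$, and again we
contradict~(\ref{eq:length}).

So $h(c)=h(c')$, and this remains true if we slide one rung of $Z$ a little
further. Such a slide decreases $h(c)$ exactly when it is directed into $H(c)$,
and likewise for $c'$. This proves the claim.

\smallskip
Choose $Z$ with $h(c)=h(c')$ least. By~(\ref{eq:nested}), $H(c)$ and $H(c')$ are
patches, and by the claim and (ii) they have different colours. If they are
annuli, both meet $\partial A$, which contradicts (iii). If they are discs,
exchange their colours and discard $Z$. Conditions (i)--(iii) still hold, which
contradicts minimality.
\end{proof}

\subsect{CHANGING THE BASIS}

We have no control over which basis proposition~\ref{prop:light} produces. This
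is a two-dimensional problem, and a crude count solves it. Much sharper results
of the same kind are in~\cite{ghr} and~\cite{mstw}.

\begin{prop}
\label{prop:change}
Let $\alpha$ and $\beta$ be bases, and let $A_\alpha$ be isotopic to a surface of
weight $W$. Put $R=(4n)^{4n}$. Then there is a fibre-preserving homeomorphism $g$
of $X$, fixed on $\partial X$, such that $g(A_\beta)$ is isotopic to a normal
surface of weight at most $3^R(W+6N)$.
\end{prop}

\begin{proof}
An \textit{exchange} replaces one arc of a basis by an arc disjoint from the whole
basis, so as to give another basis. The new arc lies in a disc with at most one
cone point. So the new annulus is parallel to part of the boundary of a
complementary solid torus, and we may take that part to begin and end with old
annuli. It runs along each old annulus at most twice. Where it follows
$\partial X$, it crosses each of the at most $6N$ edges at most twice. An
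exchange therefore increases the weight from $W$ to at most $3W+12N$, that is, it
at most triples $W+6N$.

Any two bases $\alpha$ and $\beta$ are connected by exchanges, by the usual arc
surgery~\cite{flow}. If they cross, apply lemma~\ref{lem:basis}(c) to the piece of
an arc of $\beta$ between an endpoint and its first crossing. This is an exchange
which reduces the number of crossings. Once they are disjoint, exchange the arcs
one at a time as in linear algebra.

Call two bases equivalent if they differ by an isotopy and a homeomorphism of $B$
fixed on $\partial B$ and near the cone points. Such a homeomorphism lifts to a
fibre-preserving homeomorphism fixed on $\partial X$. An equivalence class is
determined by the following data:
\begin{itemize}
\item the cyclic order of the $2n$ endpoints on the oriented circles of
$\partial B$;
\item whether the band around each arc is twisted;
\item which of the at most $n+1$ complementary discs contains each cone point,
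and with which orientation.
\end{itemize}
So there are at most $(2n)!\,2^{2n}\cdot2^n\cdot(n+1)!\,2^{n+1}\leq R$ classes.
Exchanges make them into a connected graph. Hence fewer than $R$ exchanges take
$\alpha$ to a basis equivalent to $\beta$. Finally, normalise.
\end{proof}

\subsect{MATCHING THE TRIANGULATIONS}

We need one more fact about surfaces.

\begin{lem}
\label{lem:annulus}
Let $\Gamma$ and $\Gamma'$ be the 1-skeleta of two triangulations of an annulus,
with at most $m$ edges each and no common boundary vertex. There is a
homeomorphism $\phi$, fixed on the boundary, such that the interior edges of
$\Gamma$ and $\phi(\Gamma')$ meet transversely in at most $20m^2$ points.
\end{lem}

\begin{proof}
We may move both graphs. Squeeze $\Gamma$ into the lower half of the annulus,
apart from at most $2m$ legs spanning the upper half. Do the opposite with
$\Gamma'$. Choose an arc spanning the lower half which crosses each edge of
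$\Gamma$ at most once. Redraw the legs of $\Gamma'$, by a homeomorphism of that
half fixed on its boundary, so that each runs along the bottom circle, up this
arc, and along the middle circle. Each leg then crosses each edge at most five
times. Treat the upper half in the same way.
\end{proof}

We return to $M$ and the notation of section~\ref{sec:fibre}.

\begin{thm}
\label{thm:match}
If $P$ and $Q$ are prepared and their restrictions to $Y$ are isotopic, then
$\dist(P,gQ)\leq e^4(3N_1^2)$ for some admissible $g$.
\end{thm}

\begin{proof}
Fix a basis $\beta$ for $X$, and let $\Sigma=\partial X\cup A_\beta$. Call the
components of $\partial A_\beta$ \textit{creases}. If $M$ is a solid torus, take
instead a single fibre in $\partial M$ as a crease. The creases cut $\Sigma$ into
at most $3n+1$ annuli, which we call \textit{sheets}. Cutting $M$ along $\Sigma$
gives fibred solid tori $V_i$, among them $V_0$ if $M$ is closed.

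Since $n\leq7N_1$, we have $R\leq N_2$. Propositions~\ref{prop:light}
and~\ref{prop:change} now show that, after applying admissible homeomorphisms, we
may assume $A_\beta$ normal and of weight at most $2^{83N_2}$ in the subdivisions
that prepare $P$ and $Q$. Lemma~\ref{lem:subdivide} gives subdivisions $P_1$ and
$Q_1$, with at most $N_3$ tetrahedra, in which $\Sigma$ and the creases are
subcomplexes.

By theorem~\ref{thm:vertex}(c), each $V_i$ has small meridian discs $D_i$ for
$P_1$ and $D_i'$ for $Q_1$. Make these subcomplexes of subdivisions $P_2$ and
$Q_2$ with at most $N_4$ tetrahedra. Let $\Gamma$ and $\Gamma'$ be the 1-skeleta
of $P_2$ and $Q_2$ on $\Sigma$. They have at most $m=6N_4$ edges and, after a
small isotopy, no common vertex. Lemma~\ref{lem:annulus}, applied to each sheet,
gives a homeomorphism $\phi$ of $\Sigma$, fixed on the creases, such that
$\Gamma$ and $\phi(\Gamma')$ cross at most $20m^3$ times.

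\smallskip\noindent\textit{Correcting the twists.}
On a sheet $S$, the map $\phi$ is isotopic rel boundary to some power $k_S$ of
the Dehn twist. Let $\Theta_j$ run through the tori $\partial V_i$ and the
components of $Y$. Each is a cycle of sheets, so on it $\phi$ is isotopic to a
power of the twist along the fibre $\lambda$. The exponent is a signed sum
$(Lk)_j$ of the numbers $k_S$. The matrix $L$ has at most $6n+2$ rows, each of
norm at most $6n+2$.

On each $\Theta_j$ some slope $\mu_j\neq\lambda$ is represented by a simple loop
in $\Gamma$ and also by one in $\Gamma'$. On $\partial V_i$ take the meridian. On
$Y$ take any essential simple edge loop of $P$ which is not a fibre, and use the
hypothesis on $Y$. The algebraic intersection number of $\mu_j$ with
$\phi(\mu_j)$ is $\pm(Lk)_j(\lambda\cdot\mu_j)^2$. It is bounded by the number of
vertices of $\Gamma\cup\phi(\Gamma')$ on $\Theta_j$, so $|Lk|_\infty\leq m^4$.

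Choose the directions of the twists so that $k\geq0$. Repeated use of
lemma~\ref{lem:linear} gives an integer vector $k'$ with $Lk'=Lk$ and
$|k'|_1\leq m^6$. Compose $\phi$ with $-k'_S$ twists in a thin collar of one
boundary circle of each sheet $S$. Each twist adds at most $4m^2$ crossings, so
there are now at most $m^9$. The new $\phi$ has total twist zero on every
$\Theta_j$. It is therefore isotopic to the identity on $Y$, and it extends over
each $V_i$ by unwinding along the fibres in a collar. The extension is
admissible. Apply it to $Q$ and its subdivisions, keeping the same names.

\smallskip\noindent\textit{Matching the discs.}
The meridians $\partial D_i\subset\Gamma$ and $\partial D_i'\subset\Gamma'$ cross
at most $2m^9$ times. So we can move $\partial D_i'$ onto $\partial D_i$ across at
most $m^9$ bigons and one annulus in $\partial V_i$. At each step add that region
to $D_i'$ and push it inside $V_i$. This adds at most two intersections with each
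interior edge of $Q_1$. We obtain discs bounded by the curves $\partial D_i$, of
total weight at most $m^{12}$ in $Q_1$. The usual compressions, which fix the
boundary and do not increase the weight, make them meet the faces of $Q_1$ in
arcs and its tetrahedra in discs. Two discs in a solid torus with the same
boundary are isotopic rel boundary. So, after an isotopy of $Q$ fixed on
$\Sigma$, these discs are the $D_i$.

Let $K$ be the cell decomposition whose faces are the discs $D_i$ and the
triangles of $P_2$ in $\Sigma$. Its polyhedra are the $V_i$ cut along the $D_i$.
Then $P_2$ subdivides both $P$ and $K$. Lemma~\ref{lem:subdivide}, applied to
$Q_1$ with $\Gamma$ and the $D_i$, gives a triangulation $Q_3$ with at most
$m^{16}$ tetrahedra which subdivides both $Q$ and $K$. Lemma~\ref{lem:cells}
bounds each of the six steps in the chain
$$P,\quad P^*,\quad P_2,\quad K^*,\quad Q_3,\quad Q^*,\quad Q.$$
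The total is at most $e(N_4^{100})$. As $N_4=e^3(2N_1^2+1)$, this is less than
$e^4(3N_1^2)$.
\end{proof}

\sect{EXCEPTIONAL MANIFOLDS}{sec:exceptional}

For these manifolds we choose the fibration so that $P$ and $Q$ are prepared,
apply theorem~\ref{thm:match}, and then return to the given fibration.

Let $M$ be a solid torus or $T^2\times I$. Pick a boundary component, lying in
$Y$ if $Y$ is non-empty, and pass to second barycentric subdivisions. For the
solid torus, theorem~\ref{thm:vertex}(c) gives a meridian of weight at most
$2^{8N_0}$. A shortest arc across its complementary annulus, closed up alongside
it, is a longitude $s$ of weight at most $2^{9N_0}$. For $T^2\times I$, let $s$
be any essential simple edge loop in the chosen component.
Lemma~\ref{lem:slope}, applied to $M$ with a cone attached along $s$, bounds the
same slope on the other component by $2^{30N_0}$. In both cases $P$ is prepared
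for the product fibration with fibre $s$.

If $Y$ is non-empty, the same $s$ serves for $Q$. The homeomorphism given by
theorem~\ref{thm:match} is then isotopic to the identity on a boundary component,
hence on $M$. So it is admissible for the given fibration too. If $Y$ is empty,
choose $s$ separately for $P$ and $Q$, and match the two choices by a
homeomorphism preserving each boundary component.

Now let $M=\RR^3/\Lambda$ be $T^3$, $\mathcal G_2$ or $\mathcal G_6$. The linear
parts of $\Lambda$ are generated, respectively, by no half-turns, by the
half-turn about the $z$-axis, and by the half-turns about all three axes. We use
standard facts about these manifolds \cite{scott}, \cite{waldhausen}. The fibres
may be taken to be parallel lines. Up to isotopy, homeomorphisms are affine, and
an incompressible torus is covered by planes whose direction is invariant under
the linear parts. For $\mathcal G_6$ we take $\Lambda$ to be generated by
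$(x,y,z)\mapsto(x+1,1-y,-z)$ and its conjugates under the cyclic permutation
$\rho$ of the coordinates. Then $\rho$ acts on $\mathcal G_6$ and cyclically
permutes its three fibrations.

Give $\mathcal G_2$ its fibration over the Klein bottle, whose fibres are
perpendicular to the $z$-axis. Then in each of the three manifolds, a
homeomorphism makes any given incompressible torus vertical. For $T^3$ use
$SL_3(\ZZ)$. For $\mathcal G_2$ use $SL_2(\ZZ)$, noting that the torus contains a
rational direction perpendicular to the $z$-axis. For $\mathcal G_6$ use $\rho$.
The proof of proposition~\ref{prop:prepared} now goes through, except when
$\Theta$ is the fibre of a torus bundle with monodromy $\pm I$. But then every
element of $SL_2(\ZZ)$ acting on $\Theta$ extends over $M$, and we can make any
essential simple edge loop the fibre. So $P$ and $Q$ are prepared after applying
homeomorphisms, and $\dist(P,gQ)\leq e^4(3N_1^2)$ for some homeomorphism $g$.

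The fibre clause remains to be checked in two cases. For $\mathcal G_2$ fibred
over $S^2(2,2,2,2)$ it is automatic, since affine maps preserve the direction of
the $z$-axis. For $\mathcal G_6$, the barycentric subdivision of the tiling by
unit cubes descends to a $\rho$-invariant triangulation $T_0$ with 96 tetrahedra.
By the previous paragraph, applied with $\max(t,96)$ in place of $t$, the
triangulations $P$ and $Q$ are within the stated distance of $g_1T_0$ and
$g_2T_0=g_2\rho^jT_0$, for some $g_1$ and $g_2$ and every $j$. Choose $j$ so that
$g=g_1\rho^{-j}g_2^{-1}$ preserves the given fibration. Then $\dist(P,gQ)$ is at
most twice that distance.

\sect{CONCLUSION OF THE PROOF OF THEOREM~\ref{thm:main}}{sec:conclusion}

Proposition~\ref{prop:prepared}, theorem~\ref{thm:match} and
section~\ref{sec:exceptional} provide the required homeomorphism $g$ in every
case. It remains to compare the bounds.

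If $M$ has boundary, then $3N_1^2\leq10^6t^2\leq e^2(10t)$, so
$$\dist(P,gQ)\leq e^4(10^6t^2)\leq e^6(10t).$$
If $M$ is closed, then $3N_1^2\leq e(10^4t)$. Also $t\geq2$, because the only
closed orientable manifolds with one tetrahedron are $S^3$, $L(4,1)$ and
$L(5,2)$~\cite{jreff}. Allowing for $\mathcal G_6$, we get
$$\dist(P,gQ)\leq2e^5\bigl(10^4\max(t,96)\bigr)\leq e^5(1024^t)=e^6(10t).$$
Since $t=\max(p,q)$, both bounds are less than $e^6(10p)+e^6(10q)$.
\hfill$\Box$

\end{document}
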